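\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\cS}{\mathcal S}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Tree}{\mathbb T_n}
\newcommand{\tB}{\widetilde B}
\newcommand{\eu}[1]{\langle #1\rangle}

\title{The $c$-vectors of acyclic cluster algebras, by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Speyer and Thomas which describes the
collections of $c$-vectors of an acyclic skew-symmetrizable cluster algebra,
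both as noncrossing exceptional sequences and as factorizations of a Coxeter
element. The main step is an explicit rule for choosing a mutation which makes
a noncrossing sequence smaller. It replaces the use of tilting theory, the
cluster complex and reflection frameworks. Only textbook facts about
hereditary algebras and Coxeter groups are assumed.
\end{abstract}

\maketitle

\section{Introduction}

Fix an $n\times n$ integer matrix $B^0=(b^0_{ij})$ which is skew-symmetrizable
and acyclic. Thus $d_ib^0_{ij}=-d_jb^0_{ji}$ for some positive integers
$d_1,\dots,d_n$, and we may assume that $b^0_{ij}\ge0$ for $i<j$. Stacking
$B^0$ on the identity matrix gives a $2n\times n$ matrix $\tB^0$.

Write $[a]_+=\max(a,0)$. For $1\le k\le n$, \emph{matrix mutation} in direction
$k$ is the involution which negates row $k$ and column $k$, and replaces every
other entry $b_{ij}$ by
\begin{equation}\label{matmut}
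b_{ij}+b_{ik}[\varepsilon b_{kj}]_++[-\varepsilon b_{ik}]_+\,b_{kj}.
\end{equation}
Here $\varepsilon=\pm1$; both choices give the usual expression
$b_{ij}+[b_{ik}]_+[b_{kj}]_+-[-b_{ik}]_+[-b_{kj}]_+$. Repeated mutation of
$\tB^0$ attaches a matrix $\tB^v=(b^v_{ij})$ to each vertex $v$ of the
$n$-regular tree $\Tree$. The columns $c^v_1,\dots,c^v_n$ of its lower half are
the \emph{$c$-vectors} at $v$.

Speyer and Thomas \cite{ST} determined which collections of vectors occur in
this way. Their answer has a representation-theoretic form and a combinatorial
form. We prove both, in their original generality. The statements are theirs;
our contribution is a more direct proof.

\subsection{The description by exceptional sequences}

Let $\cS$ be the category of finite-dimensional modules over a
finite-dimensional hereditary algebra over a field $\kappa$, with simple
modules $S_1,\dots,S_n$ satisfying
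\[
\dim_\kappa\End(S_i)=d_i,\qquad \dim_\kappa\Ext^1(S_i,S_j)=d_i[b^0_{ij}]_+ .
\]
Representations of a valued quiver over a finite field provide such a category
\cite[Chapter 3]{DDPW}. The classes $\alpha_i=[S_i]$ identify the Grothendieck
group of the bounded derived category $D^b(\cS)$ with $\ZZ^n$.

An object $X$ of $D^b(\cS)$ is \emph{exceptional} when it is indecomposable and
has $\Ext^1(X,X)=0$. An \emph{exceptional sequence} is a sequence of such
objects with $\Ext^\bullet(V,U)=0$ whenever $V$ comes after $U$. Call the
objects of $\cS$ \emph{positive} and those of $\cS[-1]$ \emph{negative}. A
\emph{noncrossing sequence} is an exceptional sequence of $n$ terms, each
positive or negative, such that $\Hom(U,V)=0=\Ext^{-1}(U,V)$ for all distinct
terms $U,V$.

\begin{theorem}[{\cite[Theorems 1.1 and 7.2]{ST}}]\label{rep}
The collections of $c$-vectors at the vertices of $\Tree$ are exactly the
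collections of classes of the terms of noncrossing sequences. If the terms are
numbered so that $[V_j]=c^v_j$, then for $1\le i,j\le n$,
\[
b^v_{ij}=\dim\Ext^1(V_i,V_j)-\dim\Ext^2(V_i,V_j)
-\dim\Ext^1(V_j,V_i)+\dim\Ext^2(V_j,V_i),
\]
where all four dimensions are taken over the division ring $\End(V_i)$.
\end{theorem}

(In the arXiv text of \cite{ST}, the last two dimensions are printed over the
other endomorphism ring. This matters only when the $d_i$ are not all equal.)
In particular, the entries of a $c$-vector all have the same sign. That
consequence is now known without acyclicity \cite{GHKK}.

\subsection{The description by roots}

The Euler form on $\ZZ^n$ is given by
$\eu{U,V}=\sum_p(-1)^p\dim_\kappa\Ext^p(U,V)$; inside bilinear forms we write
$U$ for $[U]$. Put $(\beta,\gamma)=\eu{\beta,\gamma}+\eu{\gamma,\beta}$. When
$(\beta,\beta)\neq0$, the reflection in $\beta$ is
\[
t_\beta(\gamma)=\gamma-\frac{2(\beta,\gamma)}{(\beta,\beta)}\,\beta .
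\]
Let $W$ be the group generated by the $s_i=t_{\alpha_i}$. By a \emph{root} we
mean a real root, that is, a vector $w\alpha_i$ with $w\in W$.

\begin{theorem}[{\cite[Theorem 1.4]{ST}}]\label{comb}
Vectors $\beta_1,\dots,\beta_n\in\ZZ^n$ form the collection of $c$-vectors at
some vertex of $\Tree$ if and only if the following hold.
\begin{enumerate}
\item Each $\beta_i$ is a root.
\item $(\beta_i,\beta_j)\le0$ whenever $i\ne j$ and $\beta_i,\beta_j$ have the
same sign.
\item After a suitable renumbering, the positive roots come first and
$t_{\beta_1}\cdots t_{\beta_n}=s_1\cdots s_n$.
\end{enumerate}
\end{theorem}

\subsection{Comparison with earlier proofs}

One must show that noncrossing sequences can be mutated, and that mutation
reaches all of them. The proof in \cite{ST} draws on five outside results.
Mutation is constructed using the acyclicity of Hom-Ext quivers \cite{BRT1}.
To reach every sequence, it passes to clusters by the bijection of \cite{BRT2}
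and applies Hubery's theorem that the cluster complex is connected under
mutation \cite{Hub}. The matrices are recovered through the frameworks of
Reading and Speyer \cite{RS}, and Theorem~\ref{comb} then follows from a theorem
of Igusa and Schiffler \cite{IS}. Related treatments, by hearts of
$t$-structures \cite{KQ} and by semi-invariants \cite{IOTW}, also go through
cluster tilting objects.

We never leave the noncrossing sequences. Among the modules underlying such a
sequence, consider those with a nonzero map to or from another one, and mutate
at the smallest. We show that no term grows and at least one shrinks
(Proposition~\ref{descent}). When no maps remain, the modules are simple. We
have not found this descent in the literature. The first four results above are
not needed, and what we use from the fifth is proved in the appendix.

Several ingredients are borrowed. The mutation is that of \cite{ST}, and is a
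case of the mutation of simple-minded collections \cite{KQ,KY}. Shrinking an
exceptional sequence until it consists of simples is the strategy behind the
transitivity of the braid group action \cite{CB,Rin}, and Lemma~\ref{simple} is
Ringel's, although we give a direct proof. The extra difficulty here is that
only cluster mutations may be used. The normalization of dimension by a square
root comes from \cite{Hub}. The appendix follows Baumeister, Dyer, Stump and
Wegener \cite{BDSW}.

\section{Background on exceptional sequences}\label{background}

The results of this section are standard, and we include their short proofs.

\subsection{Conventions}

In Sections \ref{background}--\ref{connect}, $\cS$ may be the module category of
any finite-dimensional hereditary $\kappa$-algebra with $n$ simples. Every
indecomposable object of $D^b(\cS)$ is a shift of a module, its
\emph{underlying module}, and
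$\Ext^p(M[i],N[j])=\Ext^{p-i+j}(M,N)$ for modules $M,N$; see
\cite[Chapter I]{Hap}. We write $|M|=\dim_\kappa M$, which is a linear function
of $[M]$, and $d(V)=\dim_\kappa\End(V)$. Since $\Ext^2$ vanishes on modules, we
have:
\begin{enumerate}
\item[(H)] If $\Ext^1(M,N)=0$, then $\Ext^1(M',N')=0$ for every submodule $M'$
of a power of $M$ and every quotient $N'$ of a power of $N$.
\end{enumerate}

By \emph{duality} we mean the functor $V\mapsto\Hom_\kappa(V,\kappa)[-1]$ to the
derived category of the opposite algebra. It reverses arrows and exchanges
positive and negative objects. It therefore takes a noncrossing sequence, read
backwards, to a noncrossing sequence.

\subsection{Maps between exceptional modules}

\begin{lemma}[Happel and Ringel \cite{HR}]\label{HR}
If $M,N$ are modules with $\Ext^1(N,M)=0$, then the image $I$ of any map
$M\to N$ is isomorphic to a direct summand of $M\oplus N$.
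\end{lemma}

\begin{proof}
The map $\Ext^1(N/I,M)\to\Ext^1(N/I,I)$ is onto. Hence $0\to I\to N\to N/I\to0$
is the pushout of a sequence $0\to M\to Z\to N/I\to0$. The pushout square gives
an exact sequence $0\to M\to I\oplus Z\to N\to0$, which splits.
\end{proof}

By the Krull--Schmidt theorem, it follows that a nonzero endomorphism of an
exceptional module is onto. So exceptional objects have division rings as
endomorphism rings.

\begin{lemma}\label{pair}
Let $(X,N)$ be an exceptional sequence of two modules with $\Hom(X,N)\ne0$. Let
$e\colon X^r\to N$ and $e'\colon X\to N^{r'}$ have as components bases of
$\Hom(X,N)$ over $\End(X)$ and over $\End(N)$, respectively. Then each of
$e,e'$ is injective or surjective, and $\Ext^1(X,N)=0$.
\end{lemma}

\begin{proof}
If $e$ is not surjective, its image is too small to have $N$ as a summand, so it
is isomorphic to some $X^q$ by Lemma~\ref{HR}. The surjection $X^r\to X^q$ is a
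matrix over $\End(X)$ with linearly independent columns. Thus $q\ge r$, and $e$
is injective. The argument for $e'$ is dual. Finally, apply (H) to
$\Ext^1(N,N)=0$ if $e$ is injective, and to $\Ext^1(X,X)=0$ if $e$ is
surjective.
\end{proof}

\subsection{Braid moves}

Let $(\dots,X,V_1,\dots,V_r,\dots)$ be an exceptional sequence. For $V$ among
$V_1,\dots,V_r$, choose a basis of each $\Ext^p(X,V)$ over $\End(X)$, with $m_p$
elements, and use these bases to form a triangle
\begin{equation}\label{triangle}
\textstyle\bigoplus_pX[-p]^{m_p}\longrightarrow V
\overset{\iota}{\longrightarrow}V'\longrightarrow .
\end{equation}

\begin{lemma}[{cf.\ \cite{Bon}}]\label{braid}
The sequence $(\dots,V_1',\dots,V_r',X,\dots)$ is exceptional. Moreover
$\End(V')\cong\End(V)$ and $[V']=t_{[X]}[V]$.
\end{lemma}

\begin{proof}
The functor $\Ext^\bullet(X,-)$ turns the first map of \eqref{triangle} into an
isomorphism, so $\Ext^\bullet(X,V')=0$. For $U$ among $V_1,\dots,V_r$ we also
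have $\Ext^\bullet(U,X)=0$. Hence composition with the maps $\iota$ gives
\[
\Ext^\bullet(U',V')\cong\Ext^\bullet(U,V')\cong\Ext^\bullet(U,V).
\]
For $U=V$, this matches $\phi\in\End(V)$ with the unique $\phi'$ such that
$\phi'\iota=\iota\phi$, which is an isomorphism of algebras. So
$(V'_1,\dots,V'_r,X)$ is exceptional. The vanishing conditions involving the
remaining terms pass from $X$ and $V$ to $V'$. Lastly,
$[V']=[V]-\frac{\eu{X,V}}{d(X)}[X]$, while $\eu{V,X}=0$ and $(X,X)=2d(X)$.
\end{proof}

Dually, $X$ can be moved to the left, again reflecting the classes of the terms
it passes. We call both operations \emph{braid moves}. A special case is the
exchange of two adjacent terms with no $\Ext^\bullet$ in either direction.

\section{Noncrossing sequences can be mutated}

From a negative object to a positive one, only $\Ext^{-1}$ and $\Hom$ can be
nonzero, and in a noncrossing sequence both vanish. So exchanges bring all the
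positive terms to the front. \emph{From now on, noncrossing sequences are
ordered in this way.} Conversely, an exceptional sequence of $n$ terms, with
positive terms followed by negative terms, is noncrossing as soon as there are
no nonzero maps between distinct terms. Indeed, $\Ext^{-1}$ could only be
nonzero from a negative term to a positive one.

Let $\omega(\beta,\gamma)=\eu{\gamma,\beta}-\eu{\beta,\gamma}$.

\begin{proposition}\label{mutate}
Let $X$ be a term of a noncrossing sequence, with sign $\varepsilon=\pm1$. Braid
moves and a shift of $X$ produce a noncrossing sequence consisting of
$X[-\varepsilon]$ and one object $V'$ for each term $V\ne X$, where
\[
d(V')=d(V),\qquad [V']=[V]+m(V)[X],\qquad
m(V)=\left[\frac{\varepsilon\,\omega(X,V)}{d(X)}\right]_+ .
\]
If $X$ is positive, then $m(V)=\dim_{\End(X)}\Ext^1(X,V)$.
\end{proposition}

We call this operation \emph{mutation at $X$}.

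\begin{proof}
Duality changes the signs of both $\varepsilon$ and $\omega$, so we may assume
that $X$ is positive. Take $m(V)=\dim_{\End(X)}\Ext^1(X,V)$ as the definition
of $m(V)$. For a negative term $N[-1]$ we have $\Ext^1(X,N[-1])=\Hom(X,N)$, and
a basis gives a map $e_N\colon X^{m(N[-1])}\to N$. Say that $N[-1]$ is
\emph{covered} if $e_N$ is surjective. Otherwise $e_N$ is injective, by
Lemma~\ref{pair}.

\emph{Reordering.} Suppose that $N[-1]$ is covered and $M[-1]$ is another
negative term. Then $\Hom(M,N)=0$, and $\Ext^1(M,X)=0$ gives $\Ext^1(M,N)=0$ by
(H). So, by exchanges, we may put the covered terms before the other negative
terms. Let $J$ be the shortest block of terms starting just after $X$ which
contains all the later positive terms and all $V$ with $m(V)>0$.

We claim that $\Ext^2(X,V)=0$ for $V\in J$. If not, then $V=M[-1]$ with
$\Ext^1(X,M)\ne0$. By Lemma~\ref{pair}, $m(V)=0$. So $V$ is not covered, and it
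is followed in $J$ by some $N[-1]$ with $\Hom(X,N)\ne0$. That term is not
covered either, so $X$ embeds in $N$. Now $\Ext^1(N,M)=0$ gives $\Ext^1(X,M)=0$
by (H), a contradiction.

\emph{The new sequence.} Move $X$ to the right past $J$ by Lemma~\ref{braid},
and replace it by $X[-1]$. Put $V'=V$ for the terms $V\neq X$ outside $J$. By
the claim, only $p=1$ occurs in \eqref{triangle}. So for every $V\ne X$ there
is a triangle
\begin{equation}\label{ext}
X[-1]^{m(V)}\longrightarrow V\longrightarrow V'\longrightarrow X^{m(V)} .
\end{equation}
If $V$ is positive, so is $V'$. If $V=N[-1]$, then $V'$ is $\ker e_N$ when $V$
is covered and $(\operatorname{coker}e_N)[-1]$ otherwise. The new exceptional
sequence therefore consists of positive terms followed by negative terms.

We have $\Hom(X,V')=0=\Ext^1(X,V')$: for $V\in J$ because $X$ has moved past
$V'$, and for $V\notin J$ because $V'=V$ and $m(V)=0$. The second equality says
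that $\Hom(X[-1],V')=0$. Neither $V$ nor $X$ has a nonzero map to $X[-1]$, so
$\Hom(V',X[-1])=0$ by \eqref{ext}. If $U$ is a third term, then
$\Hom(U,V)=0=\Hom(U,X)$ gives $\Hom(U,V')=0$. Together with $\Hom(X,V')=0$, this
gives $\Hom(U',V')=0$. So the new sequence is noncrossing.

\emph{The classes.} By \eqref{ext}, $[V']=[V]+m(V)[X]$. If $V$ precedes $X$,
then $V$ is positive, $m(V)=0$, and $\omega(X,V)=-\dim_\kappa\Ext^1(V,X)\le0$.
If $V$ follows $X$, then
\[
\omega(X,V)=\dim_\kappa\Ext^1(X,V)-\dim_\kappa\Ext^2(X,V).
\]
The second term vanishes for $V\in J$ and the first for $V\notin J$. In every
case, $[\omega(X,V)]_+=m(V)d(X)$.
\end{proof}

\section{Every noncrossing sequence mutates to the simples}\label{connect}

Define the \emph{weight} of an exceptional object with underlying module $M$ to
be $|M|/\sqrt{d(M)}$.

\begin{lemma}\label{weight}
Let $X$, $N$ and $r$ be as in Lemma~\ref{pair}, and suppose that the weight of
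$X$ is at most that of $N$. Then $X$ embeds in a power of $N$, and
$r|X|<2|N|$.
\end{lemma}

\begin{proof}
Let $x\le y$ be the two weights, and put $a=\eu{X,N}/\sqrt{d(X)d(N)}$. Since
$\eu{X,N}=r\,d(X)=r'd(N)$, we have
\[
a=\sqrt{rr'}\ge1,\qquad \frac{r'|N|}{|X|}=\frac{ay}{x},\qquad
\frac{r|X|}{|N|}=\frac{ax}{y}.
\]
Thus $|X|\le|N^{r'}|$. The map $e'\colon X\to N^{r'}$ is injective or
surjective, so it is injective.

For the inequality, we construct a nonzero module $P$ of dimension
$x^2+y^2-axy$. This gives $axy<x^2+y^2\le2y^2$, so $ax/y<2$, as required.

Let $T=X\oplus N$, so that $\Ext^1(T,T)=0$. Choose $z\in T^k$ whose entries form
a $\kappa$-basis of $T$. Choose $f\colon T^k\to T^l$ whose components span the
space of homomorphisms $T^k\to T$ killing $z$. Let $P$ be the kernel of $f$ and
$I$ its image. Then $z\in P$, so $P\ne0$. By Lemma~\ref{HR}, $I$ is a sum of
copies of $X$ and $N$. For $Z=X$ or $N$, evaluation at $z$ gives a sequence
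\[
0\longrightarrow\Hom(I,Z)\longrightarrow\Hom(T^k,Z)\longrightarrow Z
\longrightarrow0,
\]
which is exact on the right by the choice of $z$, and in the middle by the
choice of $f$. As $\Ext^1(T^k\oplus I,Z)=0$, we obtain
$\eu{P,Z}=\eu{T^k,Z}-\eu{I,Z}=|Z|$.

Now write $[P]=k[T]-[I]$ as $u[X]/\sqrt{d(X)}+u'[N]/\sqrt{d(N)}$. Since
$\eu{N,X}=0$, the equations $\eu{P,X}=|X|$ and $\eu{P,N}=|N|$ read $u=x$ and
$au+u'=y$. Hence $|P|=ux+u'y=x^2+y^2-axy$.
\end{proof}

In a noncrossing sequence, say that a positive term $X$ and a negative term
$N[-1]$ are \emph{linked} if $\Hom(X,N)\ne0$. These are the only possible
nonzero maps between the underlying modules of distinct terms.

\begin{proposition}\label{descent}
Suppose that a noncrossing sequence has a linked pair. Among all terms
belonging to linked pairs, let $X$ have least weight. Then mutation at $X$
strictly lowers the weight of each term linked to $X$, and preserves all other
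weights.
\end{proposition}

\begin{proof}
Duality preserves links and weights, so we may assume that $X$ is positive.
Lemma~\ref{weight} applies to every $N[-1]$ linked to $X$, and there is at least
one. For a positive term $Y$ we have $\Ext^1(N,Y)=0$. As $X$ embeds in a power
of $N$, (H) gives $\Ext^1(X,Y)=0$. So, in Proposition~\ref{mutate}, $m(V)=0$
unless $V$ is linked to $X$.

A linked term $N[-1]$ is replaced by an object of class $r[X]-[N]$, with the
same value of $d$. Its underlying module has dimension
$\bigl|\,r|X|-|N|\,\bigr|$. This is less than $|N|$, because $0<r|X|<2|N|$.
\end{proof}

\begin{lemma}[{cf.\ \cite{Rin}}]\label{simple}
If a noncrossing sequence has no linked pair, then its underlying modules are
the $n$ simple modules.
\end{lemma}

\begin{proof}
List the underlying modules in order as $M_1,\dots,M_n$. The matrix
$\eu{M_i,M_j}$ is upper triangular, with positive diagonal and nonpositive
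entries elsewhere. In particular the $[M_i]$ form a basis of $\RR^n$.

Suppose that $U$ is a nonzero proper submodule of some $M_k$. There are no
nonzero maps between distinct $M_i$, and $\End(M_k)$ is a division ring. So
$\Hom(M_i,U)=0$, and hence $\eu{M_i,U}\le0$, for all $i$. Write
$[U]=\sum u_j[M_j]$. Since $|U|>0$, there is a largest $i$ with $u_i>0$. Then
\[
\eu{M_i,U}=u_i\,d(M_i)+\sum_{j>i}u_j\eu{M_i,M_j}>0,
\]
a contradiction. So the $M_i$ are simple, and they are pairwise nonisomorphic.
\end{proof}

\begin{proposition}\label{connected}
Finitely many mutations carry any noncrossing sequence to one whose terms are
the simple modules.
\end{proposition}

\begin{proof}
Mutation preserves the numbers $d(V)$, so the sum of the weights can take only
finitely many values below its initial one. By Proposition~\ref{descent}, we
therefore reach a sequence without linked pairs. Its underlying modules are
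simple, by Lemma~\ref{simple}.

If it has a negative term, let $X$ be the first. For a positive term $V$ we have
$\omega(X,V)=\eu{V,X}\ge0$, and for another negative term $V$ we have
$\omega(X,V)=-\eu{X,V}\ge0$. So mutation at $X$ negates $[X]$ and fixes the
other classes. Repeat this until all terms are positive.
\end{proof}

\begin{example}
The rule would fail with dimension in place of weight. Take $n=2$, $b^0_{12}=3$,
$b^0_{21}=-1$ and $(d_1,d_2)=(1,3)$. Two mutations of $(S_1,S_2)$ give a
sequence $(X,N[-1])$ with $[X]=2\alpha_1+\alpha_2$ and
$[N]=3\alpha_1+\alpha_2$. Here $|X|=5$ and $|N|=6$, and mutation at $X$ replaces
$N[-1]$ by a module of dimension $9$. The weights, however, are $5$ and
$2\sqrt3$. So the rule selects $N[-1]$, and this mutation replaces $X$ by
$S_1[-1]$.
\end{example}

\section{Proof of Theorem \ref{rep}}\label{proofrep}

Number the terms of a noncrossing sequence as $V_1,\dots,V_n$, not necessarily
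in their exceptional order. Let $\tB(V_\bullet)$ be the $2n\times n$ matrix
whose upper half has entries $b_{ij}=\omega(V_i,V_j)/d(V_i)$ and whose lower
half has columns $[V_j]$. Then $\tB(S_1,\dots,S_n)=\tB^0$. When we mutate, each
new term keeps the number of the term it replaces.

\begin{lemma}\label{matrix}
Mutation at $V_k$ changes $\tB(V_\bullet)$ by matrix mutation in direction $k$.
\end{lemma}

\begin{proof}
Let $\varepsilon$ be the sign of $V_k$. By Proposition~\ref{mutate},
$[V'_k]=-[V_k]$ and $[V'_j]=[V_j]+[\varepsilon b_{kj}]_+[V_k]$ for $j\ne k$.
This agrees with \eqref{matmut} in the lower half, where
$\varepsilon b_{ik}\ge0$. In the upper half, row and column $k$ change sign,
since $\omega$ is alternating. For $i,j\ne k$, bilinearity gives
\[
b'_{ij}=b_{ij}+b_{ik}[\varepsilon b_{kj}]_+
+\frac{d(V_k)}{d(V_i)}[\varepsilon b_{ki}]_+\,b_{kj}.
\]
This is \eqref{matmut}, because $d(V_k)b_{ki}=-d(V_i)b_{ik}$.
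\end{proof}

\begin{proof}[Proof of Theorem \ref{rep}]
By Lemma~\ref{matrix} and induction along $\Tree$, each $\tB^v$ equals
$\tB(V_\bullet)$ for a noncrossing sequence obtained from $(S_1,\dots,S_n)$ by
mutations.

Conversely, mutate a given noncrossing sequence to the simples by
Proposition~\ref{connected}, and call $V_i$ the term which ends up as $S_i$.
Then matrix mutations carry $\tB(V_\bullet)$ to $\tB^0$. They are involutions,
so $\tB(V_\bullet)=\tB^v$ for some $v$.

Finally, $d(V_i)=\eu{V_i,V_i}$, so $\tB(V_\bullet)$ depends only on the classes
of the terms. Thus $b^v_{ij}=\omega(V_i,V_j)/d(V_i)$ whenever these classes are
$c^v_1,\dots,c^v_n$. This is the stated formula, since only $\Ext^1$ and
$\Ext^2$ can be nonzero between distinct terms.
\end{proof}

\begin{remark}
The descent can be read from the $c$-vectors alone, since $X$ and $N[-1]$ are
linked exactly when $\eu{X,N}>0$. When all $d_i=1$, it returns $\tB^v$ to
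$\tB^0$, up to renumbering, in at most $\sum_j\|c^v_j\|_1$ mutations. Indeed,
the total weight falls from this integer to $n$, after which at most $n$ signs
remain to be changed.
\end{remark}

\section{Proof of Theorem \ref{comb}}

A \emph{Hurwitz move} on a sequence of reflections replaces adjacent entries
$(t,t')$ by $(tt't,t)$ or by $(t',t'tt')$. It preserves the product. By
Lemma~\ref{braid} and its dual, if the classes in an exceptional sequence are
roots, then they remain roots after a braid move, and their reflections change
by Hurwitz moves. Every Hurwitz move on these reflections arises in this way.

\begin{proof}[Proof of Theorem \ref{comb}]
As we saw in Section~\ref{proofrep}, the $c$-vectors at a vertex are the classes
of a noncrossing sequence obtained from $(S_1,\dots,S_n)$ by mutations, and so
by braid moves and shifts. This gives (1) and (3). Between distinct terms of the
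same sign only $\Ext^1$ can be nonzero, which gives (2).

Conversely, suppose that (1)--(3) hold, with the numbering of (3). By
Theorem~\ref{hurwitz}, Hurwitz moves carry $(s_1,\dots,s_n)$ to
$(t_{\beta_1},\dots,t_{\beta_n})$. Apply the corresponding braid moves to
$(S_1,\dots,S_n)$, and pass to underlying modules. We obtain an exceptional
sequence $(M_1,\dots,M_n)$ with $[M_i]=\pm\beta_i$. Let $V_i$ be $M_i$ if
$\beta_i$ is positive and $M_i[-1]$ otherwise. Then $[V_i]=\beta_i$, and the
positive terms come first.

Suppose that $\Hom(V_i,V_j)\ne0$ with $i\ne j$. Then $i<j$, and the two terms
have the same sign, as there are no nonzero maps from $\cS$ to $\cS[-1]$. By
Lemma~\ref{pair}, $(\beta_i,\beta_j)=\dim_\kappa\Hom(M_i,M_j)>0$, contrary to
(2). So the sequence is noncrossing, and Theorem~\ref{rep} applies.
\end{proof}

\appendix
\section{Factorizations of a Coxeter element}

We use the following textbook facts; see \cite[Chapter 3]{Kac} and
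\cite[Chapter 5]{Hum}. The group $W$ is a Coxeter group on $s_1,\dots,s_n$, with
length function $\ell$, and a product of distinct $s_i$ is reduced. Every root
is positive or negative, and a reflection determines its root up to sign. Each
$w\in W$ makes only finitely many positive roots negative. For a positive root
$\beta$, we have $\ell(wt_\beta)>\ell(w)$ if $w\beta$ is positive, and
$\ell(wt_\beta)<\ell(w)$ otherwise. In the latter case, a word for $wt_\beta$
can be obtained from any word for $w$ by deleting one letter (the strong
exchange property).

The next theorem is due to Igusa and Schiffler \cite{IS}. The proof is that of
\cite{BDSW}, with a direct argument in place of the theory of reflection
subgroups.

\begin{theorem}\label{hurwitz}
Every sequence of $n$ reflections in $W$ with product $s_1\cdots s_n$ can be
obtained from $(s_1,\dots,s_n)$ by Hurwitz moves.
\end{theorem}

\begin{proof}
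Let $m\le n$ be the least number of reflections with product $s_1\cdots s_n$,
and let $(t_1,\dots,t_m)$ be any such factorization. Put $w_i=t_1\cdots t_i$.
After Hurwitz moves, we may assume that $\sum_i\ell(w_i)$ is minimal in the
Hurwitz orbit. We claim that $\ell(w_0)<\ell(w_1)<\dots<\ell(w_m)$.

Otherwise, since $w_0=1$, some $w_i$ is longer than both $w_{i-1}$ and
$w_{i+1}$. Put $t=t_i$, $t'=t_{i+1}$ and $g=tt'$, and let $\beta$ be the
positive root of $t$. For any $k\in\ZZ$, Hurwitz moves replace $(t,t')$ by
$(g^kt,g^{k-1}t)$. This changes $w_i$ to $w_{i-1}g^kt=w_{i+1}g^{k-1}t$ and fixes
the other $w_j$. By minimality, all these elements are longer than both
$w_{i-1}$ and $w_{i+1}$.

The reflection in $g^k\beta$ is $g^{2k}t$. So both $w_{i-1}$ and $w_{i+1}$
preserve the sign of every root $g^k\beta$. Since
$w_{i+1}g^k\beta=w_{i-1}g^{k+1}\beta$, these roots all have the same sign, and
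so are positive. But $tg^k\beta=-g^{-k}\beta$, so $t$ makes them all negative,
and they form a finite set. Its sum $\sigma$ is nonzero, with $g\sigma=\sigma$
and $t\sigma=-\sigma$. Then $t'\sigma=-\sigma$ too, so $t=t'$. This contradicts
the minimality of $m$, and proves the claim.

By the strong exchange property, deleting one letter from any word for $w_i$
gives, for a suitable choice of the letter, a word for $w_{i-1}=w_it_i$. Hurwitz
moves carry that letter to the right end of the word, conjugating it and leaving
the other letters unchanged. The product is preserved, so the letter becomes
$t_i$. Start with the word $s_1\cdots s_n$ and do this for $i=m,\dots,1$. We
arrive at a subword of $s_1\cdots s_n$ with product $1$, followed by
$t_1,\dots,t_m$. Such a subword is empty. So $m=n$, and $(t_1,\dots,t_n)$ lies
in the Hurwitz orbit of $(s_1,\dots,s_n)$.
\end{proof}

\end{document}
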